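\documentclass[journal, draftcls, onecolumn]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}

\newcommand{\ET}[3]{\left\langle {#1}, {#2}, {#3} \right\rangle}
\newcommand{\bj}{\bar\jmath}
\newcommand{\bi}{\bar\imath}
\newcommand{\nH}{\mathsf H}
\newcommand{\nI}{\mathsf I}
\newcommand{\nh}{\mathsf h}
\allowdisplaybreaks

\begin{document}
\title{The Degrees of Freedom Region of the Bursty MIMO X Channel without Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the degrees of freedom (DoF) region of the MIMO X channel whose four links are randomly switched on and off, with link states that are i.i.d.\ in time and unknown to the transmitters. The four antenna numbers and the joint distribution of the link states are arbitrary. For almost all channel matrices the region is an explicit polytope. In the symmetric case we obtain a closed form for the sum DoF in the whole range left open by Yeh and Wang, and their upper bound turns out to be strictly loose throughout that range. The converse uncrosses the channel states seen by a receiver and shows that the interference created by any code is dominated by that of a layered linear code. The achievability combines zero forcing, interference alignment, public messages, and a layer in which the two transmitters use the same linear code. This last layer is not needed for the symmetric sum DoF, but it strictly enlarges the region in general.
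\end{abstract}

\section{Introduction} \label{Intro}

In the X channel, each of two transmitters has a message for each of two receivers. It is the smallest wireless network in which interference alignment (IA) is needed: with $M$ antennas per node it has $4M/3$ degrees of freedom (DoF) \cite{MMK08,JS08,MOMK14}. This result assumes that all four links are always present. Under shadowing or frequency hopping the links come and go, and without feedback a transmitter cannot tell in which slots its signal will collide with the other one.

Yeh and Wang \cite{YW} modeled this situation as the \emph{bursty} MIMO X channel. They considered $M$ antennas per transmitter, $N$ antennas per receiver, and symmetric link statistics. They proved an upper bound on the sum DoF and showed that it is tight when the cross-links are rare enough, or when $\min(M,N)/\max(M,N)\le 2/3$. In the remaining range they gave lower bounds based on HKIA, a combination of the Han-Kobayashi (HK) scheme \cite{HK81} and IA, and left the sum DoF open.

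Our main contribution is the entire four-dimensional DoF region, with no symmetry assumption on the antennas or on the link statistics. As a consequence we get the missing sum DoF in closed form. In the open range, the upper bound of \cite{YW} is never attained. The HKIA lower bound is optimal when $M\ge N$ and $M$ is a multiple of $3$, but not in general.

For the converse, the difficulty is to limit how much two interfering codewords can gain by aligning. We treat the interference entropy at a receiver as a function of the state distribution. By submodularity, moving the slots in which one interferer is heard alone into the collision slots does not increase this entropy. This \emph{uncrossing} step bounds the alignment gain by single-transmitter entropies, from which we read off the layer sizes of a linear scheme that does at least as well as the given code.

For the achievability, we first analyze this linear scheme on a channel with many antennas and time-varying matrices, where decodability reduces to a minimum cut. We then carry the scheme over to the original channel, whose matrices are constant, by real interference alignment.

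\subsection*{Related Works}

For the non-bursty MIMO X channel with arbitrary antenna numbers, the sum DoF is given in \cite{AV12} and the DoF region in \cite{WV16}. Interference channels with random link erasures and no state information at the transmitters are studied in \cite{ZG11} (one-sided) and \cite{VMAZ17} (two-sided). X channels with intermittent links have also been considered when the transmitters learn the states, either instantly \cite{YW18} or with delay \cite{V18}. The closest work is \cite{YW}, from which we take the model and the idea of superimposing public messages on aligned private ones.

Several of our tools are known. Couplings of channel states are used in the converses of \cite{WSDV13,VMAZ17,YW}, and rounding a Gaussian channel to a deterministic one follows \cite{BT08}. Differentiating an entropy with respect to an erasure probability is the idea behind the area theorem for EXIT functions \cite{AKB04}. The use of one linear code at two encoders goes back to K\"orner and Marton \cite{KM79} and underlies compute-and-forward \cite{NG11}. We also use a rank formula of Lov\'asz \cite{L89}, a dimension count from Schofield's theory of general representations of quivers \cite{S92}, and the monomial constellations of real IA \cite{MOMK14}.

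Section~\ref{Prob} formulates the problem and Section~\ref{Main} states the results. Section~\ref{Fund} explains the layers of the scheme. The upper bound is proved in Section~\ref{Upper}, its achievability in Section~\ref{Ach}, and the symmetric formula in Section~\ref{Sym}. Sections~\ref{Disc} and~\ref{Conc} contain a discussion and the conclusion.

\section{Problem Formulation} \label{Prob}

For $i,j\in\{1,2\}$, transmitter Tx$i$ has $M_i$ antennas and receiver Rx$j$ has $N_j$ antennas. In slot $k$, Rx$j$ observes the real vector
\begin{equation*}
Y_j[k]=S_{j1}[k]H_{j1}X_1[k]+S_{j2}[k]H_{j2}X_2[k]+Z_j[k].
\end{equation*}
The noise $Z_j[k]\sim\mathcal N(0,I)$ is i.i.d.\ in time. The matrices $H_{ji}$ are drawn once from a distribution with a joint density, stay fixed, and are known to all nodes. ``Almost surely'' (a.s.) refers to this draw. The state $(S_{11},S_{12},S_{21},S_{22})\in\{0,1\}^4$ is i.i.d.\ in time with an arbitrary distribution. Rx$j$ knows $S_j=(S_{j1},S_{j2})$, while the transmitters know only the state distribution.

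The message $W_{ji}$ from Tx$i$ to Rx$j$ is uniform and has rate $R_{ji}$. The messages, states and noise are independent. The codeword $X_i^n$ is a function of $(W_{1i},W_{2i})$ and satisfies $\frac1n\sum_k\|X_i[k]\|^2\le P$. The DoF region $\mathcal D$ is the closure of the set of all $d=(d_{ji})$ with $d_{ji}=\lim_{P\to\infty}R_{ji}(P)/(\frac12\log P)$, where $(R_{ji}(P))$ is achievable with vanishing error probability. The sum DoF $\eta$ is the corresponding limit for the sum capacity.

We use the following notation.
\begin{enumerate}[(i)]
\item $\bj=3-j$, $\bi=3-i$, and $(x)^+=\max(x,0)$.
\item At Rx$j$, a \emph{collision slot} is one in which both links are on, and a \emph{solo slot of Tx$i$} is one in which only the link from Tx$i$ is on. Their probabilities are $a_j$ and $q_{ji}$, and $p_{ji}=a_j+q_{ji}$.
\item Put
\begin{equation*}
m_{ji}=\min(M_i,N_j),\quad z_{ji}=M_i-m_{ji},\quad K_j=(m_{j1}+m_{j2}-N_j)^+,\quad L_{ji}=m_{ji}-K_j .
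\end{equation*}
Almost surely $H_{ji}$ has rank $m_{ji}$, and the column spaces of $H_{j1}$ and $H_{j2}$ meet in $K_j$ dimensions. Extend a basis of the intersection to a basis of each column space, and the union to a basis of the receive space. In such an \emph{adapted basis}, Tx$i$ reaches $L_{ji}$ \emph{exclusive} coordinates and the $K_j$ \emph{common} coordinates.
\item The channel is \emph{symmetric} if $M_1=M_2=M$, $N_1=N_2=N$, and $(S_{11},S_{12})$ is distributed as $(S_{22},S_{21})$. Following \cite{YW}, we then call it an $M\times N$ channel and write $p_d=p_{11}$, $p_c=p_{12}$, $p_{cd}=a_1$, and
\begin{equation*}
\ET{x_1}{x_2}{x_3}=x_1p_{cd}+x_2(p_d-p_{cd})+x_3(p_c-p_{cd}).
\end{equation*}
Relabeling the receivers if necessary, we assume $\delta\triangleq p_d-p_c\ge0$.
\end{enumerate}

\section{Main Results} \label{Main}

Let $\mathcal R$ be the set of all $d\in\mathbb R_{\ge0}^4$ for which there are nonnegative numbers $u_{ji},\lambda_{ji},\rho_{ji},w_{ji},\kappa_j,\sigma_j$ such that, for all $i,j\in\{1,2\}$,
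\begin{gather}
u_{ji}\le L_{ji},\qquad \lambda_{ji}+\kappa_j\le K_j,\qquad (q_{j1}+q_{j2})\kappa_j\le\sigma_j\le a_j\kappa_j, \label{eq:dim}\\
w_{j1}+w_{j2}\le a_j\big(K_j-\max(\lambda_{j1},\lambda_{j2})\big)-\sigma_j, \label{eq:share}\\
d_{ji}\le\min\big\{F_{\bj i}(p_{ji}),\ \ F_{\bj i}(a_j)+B_{ji},\ \ F_{\bj i}(q_{ji})+A_{ji},\ \ A_{ji}+B_{ji}-\rho_{ji}\big\}, \label{eq:rate}
\end{gather}
where
\begin{align*}
F_{ji}(t)&\triangleq\rho_{ji}+(z_{ji}+u_{ji}+\lambda_{ji})t+\min(\kappa_jt,\sigma_j),\\
A_{ji}&\triangleq a_j(L_{ji}-u_{ji})+w_{ji},\\
B_{ji}&\triangleq q_{ji}(m_{ji}-u_{ji}-\lambda_{ji}-\kappa_j).
\end{align*}
These conditions amount to finitely many linear inequalities, so $\mathcal R$ is a polytope.

\begin{theorem} \label{thm:UB}
For all antenna numbers and all state distributions, $\mathcal D\subseteq\mathcal R$ (a.s.).
\end{theorem}

\begin{theorem} \label{thm:Ach}
The bound of Theorem~\ref{thm:UB} is always tight. That is, $\mathcal D=\mathcal R$ and $\eta=\max_{d\in\mathcal R}\sum_{i,j}d_{ji}$ (a.s.).
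\end{theorem}

For the symmetric channel, \cite[Theorems 1 and 2]{YW} give an upper bound $\eta_\mathrm{ub}$ and prove $\eta=\eta_\mathrm{ub}$ outside the following two cases:
\begin{enumerate}[(i)]
\item $2/3<M/N\le1$ and $\delta<p_{cd}$. Here $\eta_\mathrm{ub}=2\ET{M}{N-M}{2M-N}$.
\item $2/3<N/M\le1$ and $(2N-M)\delta<(3N-2M)p_{cd}$. Here $\eta_\mathrm{ub}=2\ET{N}{M-N}{N}$.
\end{enumerate}
The next theorem settles both.

\begin{theorem} \label{thm:Sym}
Let $T=\max(M,N)$. In cases (i) and (ii), the sum DoF of the symmetric channel is a.s.
\begin{equation*}
\eta=\ET{T}{M}{M}+\ET{1}{0}{0}\frac{\ET{T}{-M}{M}}{\ET{3}{-2}{2}},
\end{equation*}
and $\eta<\eta_\mathrm{ub}$.
\end{theorem}

Table~\ref{tab:Compare} compares this value with the earlier bounds.

\begin{table}[h]
\centering
\caption{Sum DoF for $p_d=0.7$, $p_c=0.5$, $p_{cd}=0.45$}
\label{tab:Compare}
\begin{tabular}{|c|c|c|c|}
\hline
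$M\times N$ & Lower bound of \cite{YW} & Theorem~\ref{thm:Sym} & Upper bound of \cite{YW}\\
\hline
$1\times1$ & 0.750 & 0.868 & 1.000\\
$3\times4$ & 3.150 & 3.268 & 3.400\\
$5\times6$ & 4.920 & 5.005 & 5.400\\
$6\times5$ & 5.211 & 5.211 & 5.500\\
\hline
\end{tabular}
\end{table}

\section{The Layers and Their Roles} \label{Fund}

\subsection{What the Variables Mean}

The variables with first index $j$ describe the interference at Rx$j$. The signal that carries $W_{\bj i}$ has five layers:
\begin{enumerate}[(i)]
\item $z_{ji}$ streams that are zero-forced at Rx$j$;
\item $u_{ji}$ streams that arrive on exclusive coordinates of Rx$j$;
\item $\lambda_{ji}$ streams that arrive on common coordinates, aligned with those of the other transmitter;
\item a \emph{coded layer}, which spreads $\sigma_j$ DoF over $\kappa_j$ further common coordinates with a linear code shared by the two transmitters;
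\item a \emph{public layer}, which spreads $\rho_{ji}$ DoF over all coordinates.
\end{enumerate}
An observer of a fraction $t$ of the slots can learn at most $F_{ji}(t)$ DoF of this signal. After the non-public layers are accounted for, Rx$j$ has room $B_{ji}$ in the solo slots of Tx$i$. In the collision slots it gives room $A_{ji}$ to Tx$i$, where \eqref{eq:share} divides the common coordinates between the transmitters. In each of the two kinds of slots, either the room or the spread of the desired signal can be the bottleneck. This gives the four terms of \eqref{eq:rate}.

\subsection{The Coded Layer Can Increase the DoF} \label{Fund_B}

Let every node have one antenna. Suppose that both links into Rx1 are always on, and that the links into Rx2 are on together with probability $1/2$ and off together otherwise. Thus $a_1=1$, $a_2=1/2$, and all $q_{ji}=0$. Take
\begin{equation*}
\kappa_1=1,\qquad \sigma_1=w_{2i}=d_{2i}=\tfrac17,\qquad \lambda_{2i}=w_{1i}=d_{1i}=\tfrac37\qquad(i=1,2),
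\end{equation*}
and set the other variables to zero. Then \eqref{eq:dim}--\eqref{eq:rate} hold, so $\eta\ge8/7$.

If instead $\kappa_1=\sigma_1=0$, then \eqref{eq:share} and \eqref{eq:rate} give $d_{2i}\le\rho_{1i}+\lambda_{1i}/2$ and $d_{11}+d_{12}\le1-\max_i\lambda_{1i}-\rho_{11}-\rho_{12}$, so the sum is at most $1$. The gain arises because the signals for Rx2 need redundancy against erasures. With a shared linear code, their sum at Rx1 keeps that redundancy and takes up less room.

\section{The Upper Bound} \label{Upper}

We prove Theorem~\ref{thm:UB} in three steps. We bound the alignment gain at one receiver, extract the layer sizes, and then bound the rates.

\subsection{Preliminaries}

Consider any sequence of codes along which $P\to\infty$, the error probability tends to zero, and the rates divided by $\frac12\log P$ tend to $d$. We show that $d\in\mathcal R$. Let $\nH$ and $\nI$ denote entropy and mutual information divided by $\frac n2\log P$. All $o(1)$ terms in this section refer to the sequence of codes.

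Write $H_{ji}X_i[k]$ in the adapted basis and round each coordinate down to an integer. Call the result $V_{ji}[k]=(E_{ji}[k],C_{ji}[k])$, with exclusive part $E_{ji}$ and common part $C_{ji}$. Define the noiseless output
\begin{equation*}
\bar Y_j=(S_{j1}E_{j1},\ S_{j1}C_{j1}+S_{j2}C_{j2},\ S_{j2}E_{j2}).
\end{equation*}
The following standard estimates are proved in Appendix~\ref{App_A}.

\begin{fact} \label{fact:round}
For all $i,j$:
\begin{enumerate}[(i)]
\item $\nH(W_{j1},W_{j2}\mid\bar Y_j^n,S_j^n)=o(1)$;
\item $\sum_k\nH(\xi[k])\le1+o(1)$ for every coordinate $\xi$ of $V_{ji}$ or of $C_{j1}+C_{j2}$;
\item $\sum_k\nH(V_{ji}[k]\mid V_{\bj i}[k])\le z_{\bj i}+o(1)$.
\end{enumerate}
\end{fact}

We now fix Rx$j$ and drop the index $j$ where possible. Let $W=(W_{j1},W_{j2})$. Given $W$, the sequences $V_1^n$ and $V_2^n$ are independent, and the law of $V_i^n$ depends only on $W_{ji}$.

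A \emph{view} is one of the following functions of $(V_1,V_2)$: the collision view $\Sigma=(E_1,C_1+C_2,E_2)$, or a pair $(\phi_1,\phi_2)$ with $\phi_i\in\{\emptyset,E_i,V_i\}$. Empty components are omitted. Given a distribution $\pi$ on views, draw one view per slot, i.i.d.\ from $\pi$ and independently of the messages, and observe its value in that slot. Let $\Phi(\pi)$ be the normalized entropy of all these values given $W$ and the drawn views. Let $U_k$ consist of $W$ together with the views and values in all slots other than $k$. For functions $\phi,\psi$ of $(V_1,V_2)$, put
\begin{equation*}
\nh_\pi(\phi\mid\psi)\triangleq\sum_{k=1}^n\nH(\phi[k]\mid\psi[k],U_k).
\end{equation*}

For $0\le t\le t'\le1$, let $\pi_i(t',t)$ give mass $t$ to $V_i$, mass $t'-t$ to $E_i$, and the rest to the empty view. Put $G_i(t',t)=\Phi(\pi_i(t',t))$. The \emph{$i$-th marginal} of $\pi$ is obtained by replacing $(\phi_1,\phi_2)$ by $\phi_i$, and $\Sigma$ by $V_i$.

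\begin{lemma} \label{lem:views}
The following hold.
\begin{enumerate}[(i)]
\item Suppose the view $\psi$ is a function of the view $\phi$. As mass is moved from $\psi$ to $\phi$, the derivative of $\Phi$ is $\nh_\pi(\phi\mid\psi)$, and every quantity $\nh_\pi(\cdot\mid\cdot)$ is nonincreasing.
\item (Uncrossing.) Moving equal masses from $\Sigma$ to $(V_1,V_2)$ and from $V_i$ to $E_i$ does not increase $\Phi$.
\item If $\pi$ has marginals $\pi_1,\pi_2$, then $\nh_\pi(E_i)\ge\nh_{\pi_i}(E_i)$ and $\nh_\pi(C_i\mid E_i,V_{\bi})\ge\nh_{\pi_i}(C_i\mid E_i)$. If also $\pi(\Sigma)=0$, then $\Phi(\pi)=\Phi(\pi_1)+\Phi(\pi_2)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
If each slot has its own view distribution, the entropy is affine in each of them. By the chain rule, the derivative of $\Phi$ in a direction $\nu$ of total mass zero is therefore $\sum_\phi\nu(\phi)\nh_\pi(\phi)$. This gives the derivative in (i). For the monotonicity, couple the two distributions so that each old view is a function of the new one. In (ii), the pair $(\Sigma,C_i)$ is equivalent to $(V_1,V_2)$, so the derivative is $\nh_\pi(C_i\mid\Sigma)-\nh_\pi(C_i\mid E_i)\le0$. The inequalities in (iii) follow by conditioning on all of $V_{\bi}^n$, which is independent of $V_i^n$ given $W$. The same independence gives the equality.
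\end{IEEEproof}

The actual channel corresponds to the distribution $\pi^*$ with masses $a,q_1,q_2$ on $\Sigma,V_1,V_2$, and the rest on the empty view. Its interference entropy is
\begin{equation*}
\Phi^*\triangleq\Phi(\pi^*)=\nH(\bar Y^n\mid W,S^n).
\end{equation*}

\subsection{Uncrossing the Channel States}

For $0\le t\le p_i$, let $g_i(t)=G_i(p_i,t)-G_i(p_i,0)$. By Lemma~\ref{lem:views}(i), its derivative is
\begin{equation*}
\dot g_i(t)\triangleq\nh_{\pi_i(p_i,t)}(C_i\mid E_i),
\end{equation*}
which is nonnegative and nonincreasing. For a \emph{level} $\ell\ge0$, let $r_i(\ell)$ be the length of the set $\{t\in[0,p_i]:\dot g_i(t)>\ell\}$, and let $r(\ell)=(r_1(\ell),r_2(\ell))$. Then
\begin{equation} \label{eq:cake}
g_i(t)=\int_0^\infty\min(t,r_i(\ell))\,d\ell .
\end{equation}
Define
\begin{equation*}
\ell^*=\nh_{\pi^*}(V_1,V_2\mid\Sigma),\qquad s=a+q_1+q_2,\qquad \gamma(t_1,t_2)=\min(t_1,t_2)+\max(t_1,t_2,a)-s .
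\end{equation*}
The function $\gamma$ is continuous and nondecreasing in both arguments. The \emph{alignment gain} is
\begin{equation*}
\Delta\triangleq G_1(p_1,p_1)+G_2(p_2,p_2)-\Phi^* .
\end{equation*}

\begin{lemma} \label{lem:gain}
$\displaystyle \Delta\le\int_0^{\ell^*}\gamma(r(\ell))^+\,d\ell$.
\end{lemma}
\begin{IEEEproof}
Take any $t\in[0,p_1]\times[0,p_2]$ with $\gamma(t)\ge0$, and put
\begin{equation*}
\bar t_i=\max(t_i,a),\qquad b_i=p_i-\bar t_i\in[0,q_i],\qquad v=(a-\min(t_1,t_2))^+ .
\end{equation*}
Then $\gamma(t)=\bar t_1+\bar t_2-v-s$, and hence $\gamma(t)+b_1+b_2+v=a$.

Starting from $\pi^*$, move mass $\gamma(t)$ from $\Sigma$ to $(V_1,V_2)$. By Lemma~\ref{lem:views}(i), $\Phi$ grows by at most $\gamma(t)\ell^*$. Then apply Lemma~\ref{lem:views}(ii) with mass $b_i$, for $i=1,2$. The resulting distribution has mass $v$ on $\Sigma$, mass $a-v$ on $(V_1,V_2)$, mass $q_i-b_i$ on $V_i$, and mass $b_i$ on $E_i$.

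For $0\le\theta\le v$, let $\pi^\theta$ be obtained from it by moving mass $v-\theta$ from $\Sigma$ to $(E_1,E_2)$. The marginals of $\pi^\theta$ are $\pi_i(p_i,\bar t_i-v+\theta)$. Lemma~\ref{lem:views}(i) and (iii) give
\begin{equation*}
\Phi(\pi^0)=\sum_iG_i(p_i,\bar t_i-v),\qquad
\frac{d}{d\theta}\Phi(\pi^\theta)=\nh_{\pi^\theta}(C_1+C_2\mid E_1,E_2)\ge\max_i\dot g_i(\bar t_i-v+\theta).
\end{equation*}
Write the maximum as the sum minus the minimum, and integrate:
\begin{equation*}
\Phi^*+\gamma(t)\ell^*\ge\Phi(\pi^v)\ge\sum_iG_i(p_i,\bar t_i)-\int_0^v\min_i\dot g_i(\bar t_i-v+\theta)\,d\theta .
\end{equation*}
In terms of levels, this reads
\begin{equation} \label{eq:levels}
\Delta\le\gamma(t)\ell^*+\int_0^\infty\chi(r(\ell))\,d\ell,
\end{equation}
where
\begin{equation*}
\chi(r)=(r_1-\bar t_1)^++(r_2-\bar t_2)^++\big(\min(v,\ r_1-\bar t_1+v,\ r_2-\bar t_2+v)\big)^+ .
\end{equation*}

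We evaluate $\chi(r)$ when $r$ is comparable with $t$ in the coordinatewise order. Assume $t_1\le t_2$ without loss of generality. If $r\le t$, then $\chi(r)=0$, since either $v=0$ or $r_1-\bar t_1+v=r_1-t_1\le0$. If $r\ge t$, then
\begin{equation*}
\chi(r)=\begin{cases} r_1+r_2-t_1-t_2, & t_2\ge a,\\ \min(r_1,r_2)+(\max(r_1,r_2)-a)^+-t_1, & t_2<a,\end{cases}
\end{equation*}
which equals $\gamma(r)-\gamma(t)$ in both cases. So $\chi(r)=(\gamma(r)-\gamma(t))^+$ for all $r$ comparable with $t$.

Both $r_i(\ell)$ are nonincreasing in $\ell$. The points $r(\ell)$ therefore lie on a continuous monotone path from $(0,0)$ to $(p_1,p_2)$. Since $\gamma(0,0)\le0$ and $\gamma(p_1,p_2)=a\ge0$, we can choose $t$ on this path with $\gamma(t)=\gamma(r(\ell^*))^+$. Then $\chi(r(\ell))$ equals $\gamma(r(\ell))^+-\gamma(t)$ for $\ell<\ell^*$ and vanishes for $\ell\ge\ell^*$. Substituting in \eqref{eq:levels} proves the lemma.
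\end{IEEEproof}

\subsection{Extracting the Layer Sizes}

\begin{lemma} \label{lem:layers}
There are nonnegative $u_i,\lambda_i,\rho_i,\kappa,\sigma$ that satisfy \eqref{eq:dim} up to $o(1)$, such that
\begin{align}
\nh_{\pi^*}(V_i)&\ge u_i+\lambda_i+\kappa, \label{eq:local}\\
G_i(t',t)&\le\rho_i+u_it'+\lambda_it+\min(\kappa t,\sigma)\qquad\text{if } t\le t'\le p_i \text{ or } t=t', \label{eq:profile}\\
\Phi^*&\ge\sum_i\big[\rho_i+p_iu_i+q_i(\lambda_i+\kappa)\big]+a\max(\lambda_1,\lambda_2)+\sigma. \label{eq:cost}
\end{align}
\end{lemma}
\begin{IEEEproof}
Split the levels $\ell<\ell^*$ with $\gamma(r(\ell))>0$ into the set $\Lambda_\mathrm{c}$ on which $\max(r_1,r_2)<a$, and the remaining set $\Lambda_0$. Let $\Lambda_i=\Lambda_0\cup[0,\dot g_i(p_i))$. For $\ell<\dot g_i(p_i)$ we have $r_i(\ell)=p_i\ge a$, so $\Lambda_i$ is disjoint from $\Lambda_\mathrm{c}$. With $|\cdot|$ denoting length, define
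\begin{gather*}
u_i=\nh_{\pi_i(p_i,p_i)}(E_i),\qquad \lambda_i=|\Lambda_i|,\qquad \kappa=|\Lambda_\mathrm{c}|,\qquad \sigma=\int_{\Lambda_\mathrm{c}}\min(r_1,r_2)\,d\ell,\\
\rho_i'=G_i(p_i,0)-p_iu_i,\qquad \rho_i''=\int_{\ell\notin\Lambda_i}r_i\,d\ell-\sigma\ge0,\qquad \rho_i=\rho_i'+\rho_i''.
\end{gather*}

\emph{Proof of \eqref{eq:dim} and \eqref{eq:local}.} On $\Lambda_\mathrm{c}$ we have $\gamma(r)=\min(r_1,r_2)-q_1-q_2>0$, so $(q_1+q_2)\kappa\le\sigma\le a\kappa$. Next, $\ell^*=\nh_{\pi^*}(C_i\mid\Sigma)\le\nh_{\pi^*}(C_i\mid E_i)$. Together with Lemma~\ref{lem:views}(iii), this gives
\begin{equation*}
u_i\le\nh_{\pi^*}(E_i),\qquad \lambda_i+\kappa\le\max(\ell^*,\dot g_i(p_i))\le\nh_{\pi^*}(C_i\mid E_i).
\end{equation*}
Their sum is \eqref{eq:local}. By Fact~\ref{fact:round}(ii), the right sides are at most $L_i+o(1)$ and $K+o(1)$.

\emph{Proof of \eqref{eq:profile}.} Let $t\le t'\le p_i$. Lemma~\ref{lem:views}(i) gives $G_i(p_i,t)-G_i(t',t)\ge(p_i-t')u_i$, that is,
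\begin{equation*}
G_i(t',t)\le\rho_i'+u_it'+g_i(t).
\end{equation*}
Taking $t=t'=0$ shows $\rho_i'\ge0$. In \eqref{eq:cake}, bound the integrand by $t$ on $\Lambda_i$, by $\min(t,r_1,r_2)+r_i-\min(r_1,r_2)$ on $\Lambda_\mathrm{c}$, and by $r_i$ elsewhere. This yields $g_i(t)\le\lambda_it+\min(\kappa t,\sigma)+\rho_i''$, as required. For $t\ge p_i$, the derivative of $G_i(t,t)$ is at most $\nh_{\pi_i(p_i,p_i)}(V_i)=u_i+\dot g_i(p_i)\le u_i+\lambda_i$. So \eqref{eq:profile} extends to all $t=t'$.

\emph{Proof of \eqref{eq:cost}.} By Lemma~\ref{lem:gain} and \eqref{eq:cake},
\begin{equation*}
\Phi^*\ge\sum_i\Big[\rho_i+p_iu_i+\sigma+\int_{\Lambda_i}r_i\,d\ell\Big]-\int_{\Lambda_0\cup\Lambda_\mathrm{c}}\gamma(r)\,d\ell .
\end{equation*}
The integral of $\gamma(r)$ over $\Lambda_\mathrm{c}$ is $\sigma-(q_1+q_2)\kappa$. On $\Lambda_0$ we have $r_1+r_2-\gamma(r)=p_1+p_2-a$, and on $\Lambda_i\setminus\Lambda_0$ we have $r_i=p_i$. The right side thus equals
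\begin{equation*}
\sum_i\big[\rho_i+p_i(u_i+\lambda_i)+q_i\kappa\big]+\sigma-a|\Lambda_0| .
\end{equation*}
Since $|\Lambda_0|\le\min(\lambda_1,\lambda_2)$, we obtain \eqref{eq:cost}.
\end{IEEEproof}

\subsection{Bounding the Rates}

Apply Lemma~\ref{lem:layers} at both receivers, and again consider Rx$j$. Choose $\alpha_1,\alpha_2,\beta_1,\beta_2\in\{0,1\}$ and let $\alpha_0=\max(\alpha_1,\alpha_2)$. Delete the following parts of $\bar Y^n$:
\begin{itemize}
\item the solo slots of Tx$i$, if $\beta_i=1$;
\item $E_i$ in the collision slots, if $\alpha_i=1$;
\item $C_1+C_2$ in the collision slots, if $\alpha_0=1$.
\end{itemize}
Let $\hat Y^n$ be what remains, and let $\hat\Phi=\nH(\hat Y^n\mid W,S^n)$. The states are independent of the signals. So, by Fact~\ref{fact:round}(ii), the deleted part has normalized entropy at most $D_0+o(1)$ given $S^n$, where
\begin{equation*}
D_0=\sum_i(\beta_iq_im_i+\alpha_iaL_i)+\alpha_0aK .
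\end{equation*}
For $J\subseteq\{1,2\}$ write $W_J=(W_{ji})_{i\in J}$. Fact~\ref{fact:round}(i) gives
\begin{align}
\sum_{i\in J}d_{ji}&\le\nH(\bar Y^n\mid W_{J^c},S^n)-\Phi^*+o(1)\notag\\
&\le D_0+\nI(W_J;\hat Y^n\mid W_{J^c},S^n)-(\Phi^*-\hat\Phi)+o(1). \label{eq:fano}
\end{align}

We first bound the mutual information. A slot of $\hat Y^n$ involves $V_{ji}$ with probability
\begin{equation} \label{eq:ti}
t_i=(1-\alpha_i)a+(1-\beta_i)q_i .
\end{equation}
Let $\hat V_i$ be the restriction of $V_{ji}^n$ to those slots. Given $S^n$, $\hat Y^n$ is a function of $(\hat V_1,\hat V_2)$. By the independence of the messages,
\begin{equation*}
\nI(W_J;\hat Y^n\mid W_{J^c},S^n)\le\sum_{i\in J}\nI(W_{ji};\hat V_i\mid S^n)\le\sum_{i\in J}\nH(\hat V_i\mid W_{\bj i},S^n).
\end{equation*}
The $i$-th term is zero if $\alpha_i=\beta_i=1$. Otherwise, adjoin $V_{\bj i}$ on the same slots. Its conditional entropy is the quantity $G_i(t_i,t_i)$ of Rx$\bj$. By \eqref{eq:profile} at Rx$\bj$ and Fact~\ref{fact:round}(iii), the $i$-th term is at most $F_{\bj i}(t_i)+o(1)$.

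Next we claim that
\begin{equation} \label{eq:deleted}
\Phi^*-\hat\Phi\ge\sum_i\big[\beta_iq_i(u_i+\lambda_i+\kappa)+\alpha_iau_i+\alpha_i\beta_i\rho_i\big]+\alpha_0\big[a\max(\lambda_1,\lambda_2)+\sigma\big].
\end{equation}
If $\alpha_0=0$, Lemma~\ref{lem:views}(i) gives $\Phi^*-\hat\Phi\ge\sum_i\beta_iq_i\nh_{\pi^*}(V_i)$, and \eqref{eq:local} applies. If $\alpha_0=1$, the view $\Sigma$ no longer occurs. Then Lemma~\ref{lem:views}(iii), \eqref{eq:profile} and $G_i(0,0)=0$ give
\begin{equation*}
\hat\Phi=\sum_iG_i\big(t_i,(1-\beta_i)q_i\big)\le\sum_i\big[(1-\alpha_i\beta_i)\rho_i+u_it_i+(1-\beta_i)q_i(\lambda_i+\kappa)\big].
\end{equation*}
Subtracting this from \eqref{eq:cost} proves \eqref{eq:deleted}.

The layer sizes are bounded along the sequence of codes, by \eqref{eq:dim} and \eqref{eq:cost}. Pass to a subsequence on which they converge. The limits satisfy \eqref{eq:dim}, and \eqref{eq:fano} becomes
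\begin{equation} \label{eq:cut}
\sum_{i\in J}\big[d_{ji}-(1-\alpha_i\beta_i)F_{\bj i}(t_i)\big]\le\sum_i\big[\beta_iB_{ji}+\alpha_ia(L_i-u_i)-\alpha_i\beta_i\rho_i\big]+\alpha_0\big[a(K-\max(\lambda_1,\lambda_2))-\sigma\big].
\end{equation}
Taking $J=\{i\}$ and $\alpha_1=\alpha_2=\beta_{\bi}=0$ gives the first two bounds in \eqref{eq:rate}. The last two hold if we define
\begin{equation*}
w_{ji}=\Big(\max\big\{d_{ji}-F_{\bj i}(q_i),\ d_{ji}+\rho_i-B_{ji}\big\}-a(L_i-u_i)\Big)^+ .
\end{equation*}
It remains to check \eqref{eq:share}. Let $J=\{i:w_{ji}>0\}$. If $J$ is empty, \eqref{eq:share} follows from \eqref{eq:dim}. Otherwise take $\alpha_i=\beta_i=0$ for $i\notin J$. For $i\in J$, take $\alpha_i=1$, and take $\beta_i=0$ or $1$ according as the first or the second term attains the maximum. Then \eqref{eq:cut} is exactly \eqref{eq:share}. Hence $d\in\mathcal R$, and Theorem~\ref{thm:UB} is proved.

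\section{Proof of Theorem 2: Achievability Scheme} \label{Ach}

Fix $d\in\mathcal R$, variables satisfying \eqref{eq:dim}--\eqref{eq:rate}, and $\varepsilon>0$. The layer sizes need not be integers, so we start with an enlarged channel. A property holds \emph{generically} if it holds wherever some nonzero polynomial does not vanish.

\begin{fact} \label{fact:rank}
Let $\mathsf A_\nu,\mathsf B_\nu$ be finitely many fixed matrices, and let the $\Gamma_\nu$ be generic matrices of matching sizes. Then
\begin{equation*}
\operatorname{rank}\sum_\nu\mathsf A_\nu\Gamma_\nu\mathsf B_\nu=\min_{\mathcal T}\Big\{\dim\sum_{\nu\in\mathcal T}\operatorname{Col}\mathsf A_\nu+\dim\sum_{\nu\notin\mathcal T}\operatorname{Row}\mathsf B_\nu\Big\},
\end{equation*}
where $\mathcal T$ runs over all sets of indices.
\end{fact}

When each $\Gamma_\nu$ is $1\times1$, this is Lov\'asz's formula for spaces spanned by rank-one matrices \cite{L89}, a form of the matroid intersection theorem. The general case follows by applying it to the individual entries of the $\Gamma_\nu$. Indeed, a set of entries either meets every row of $\Gamma_\nu$, in which case all columns of $\mathsf A_\nu$ are counted, or it misses a row, in which case all rows of $\mathsf B_\nu$ are counted.

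\subsection{The Layered Scheme on an Enlarged Channel}

An \emph{enlarged channel} is a noiseless X channel over $\mathbb Q$ with $nM_i$ and $nN_j$ antennas and $n$ slots, whose matrices $H_{ji}[k]$ may depend on the slot. A linear scheme assigns to each message $W_{ji}$ a subspace $\mathcal U_{ji}$ of input sequences of Tx$i$. For a given state sequence at Rx$j$, let $\mathcal S_{ji}$ be the image of $\mathcal U_{ji}$ at Rx$j$, and let $\mathcal I_j$ be the sum of the images of $\mathcal U_{\bj1}$ and $\mathcal U_{\bj2}$ there.

A state sequence is \emph{typical} if the count of each state is within $n^{2/3}$ of its mean. An enlarged channel is \emph{good} if it has a linear scheme with
\begin{equation} \label{eq:good}
\dim\Big(\mathcal I_j+\sum_{i\in J}\mathcal S_{ji}\Big)-\dim\mathcal I_j\ge n^2\Big(\sum_{i\in J}d_{ji}-\varepsilon\Big)
\end{equation}
for both $j$, all $J\subseteq\{1,2\}$, and all typical state sequences.

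\begin{proposition} \label{prop:good}
For all large $n$, a generic enlarged channel is good.
\end{proposition}
\begin{IEEEproof}
In this proof, $o(1)$ refers to $n\to\infty$ and is uniform over typical sequences and sets of slots.

\emph{1) Construction.} Choose an adapted basis at each receiver in each slot. In these bases $H_{ji}[k]$ becomes a surjective $nm_{ji}\times nM_i$ matrix $\Gamma_{ji}[k]$. Let $\mathcal N^0_{ji}\subseteq(\mathbb Q^{nm_{ji}})^n$ consist of the following sequences.
\begin{itemize}
\item In each slot, the first $\lfloor nu_{ji}\rfloor$ exclusive and the first $\lfloor n\lambda_{ji}\rfloor$ common coordinates are arbitrary. We call them \emph{uncoded}.
\item The last $\lfloor n\kappa_j\rfloor$ common coordinates of all slots together form a word of a Reed--Solomon code over $\mathbb Q$ of dimension $n\lfloor n\sigma_j\rfloor$. The code is the same for $i=1,2$. We call these coordinates \emph{coded}.
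\item All other coordinates are zero.
\end{itemize}
This is possible by \eqref{eq:dim}. Let $\mathcal P_{ji}\subseteq(\mathbb Q^{nm_{ji}})^n$ be a subspace of dimension $\lfloor n^2\rho_{ji}\rfloor$; note that $\rho_{ji}\le A_{ji}+B_{ji}\le m_{ji}$. For a fixed linear map $\Pi$ and a fixed subspace $\mathcal A$ of its target, a generic choice satisfies
\begin{equation} \label{eq:public}
\dim(\mathcal A+\Pi\mathcal P_{ji})=\min\{\dim\mathcal A+\dim\mathcal P_{ji},\ \dim(\mathcal A+\operatorname{Im}\Pi)\}.
\end{equation}
We choose the $\mathcal P_{ji}$ one after another so that the finitely many instances of \eqref{eq:public} used below all hold. None of them involves the channel matrices. Finally, let
\begin{equation*}
\mathcal U_{\bj i}=\big\{x^n:\ (\Gamma_{ji}[k]x[k])_k\in\mathcal N^0_{ji}+\mathcal P_{ji}\big\}.
\end{equation*}
By \eqref{eq:public} and the MDS property of the code, the restriction of $\mathcal U_{\bj i}$ to any $tn$ slots either is the full input space of those slots, or has dimension $n^2(F_{ji}(t)+o(1))$.

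On a Zariski-open set of channels, Gaussian elimination gives adapted bases that depend only on the column spaces. These bases, and bases of the spaces $\mathcal U_{ji}$, are then rational functions of the matrices. In adapted coordinates, $\mathcal I_j$ does not depend on the matrices. Hence each instance of \eqref{eq:good} is a Zariski-open condition, and it suffices to satisfy each one separately.

\emph{2) Reduction to a cut.} Fix $j$, $J$, and a typical sequence, and drop the index $j$ where possible. Fix the matrices into Rx$\bj$ and the column spaces at Rx$j$. This fixes $\mathcal U_{j1}$ and $\mathcal U_{j2}$, and leaves the $\Gamma_{ji}[k]$ free.

Let $\mathcal O_i$ be the set of slots in which the link from Tx$i$ is on. For $\mathcal T=(\mathcal T_1,\mathcal T_2)$ with $\mathcal T_i\subseteq\mathcal O_i$, let $\mathcal E(\mathcal T)$ be the span of the received coordinates that Tx$i$ reaches in the slots $\mathcal T_i$, for $i=1,2$. Apply Fact~\ref{fact:rank} to the map from $\bigoplus_{i\in J}\mathcal U_{ji}$ to the received space modulo $\mathcal I$, with indices $\nu=(i,k)$, $i\in J$, $k\in\mathcal O_i$. For generic $\Gamma_{ji}[k]$, the left side of \eqref{eq:good} is at least the minimum over all $\mathcal T$ of
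\begin{equation*}
c(\mathcal T)=\dim(\mathcal E(\mathcal T)+\mathcal I)-\dim\mathcal I+\sum_{i\in J}\dim\big(\mathcal U_{ji}|_{\mathcal O_i\setminus\mathcal T_i}\big).
\end{equation*}

Call $i$ \emph{full} if $\mathcal T_i=\mathcal O_i$, and take a minimizer with as many full indices as possible. If $i$ is not full, then replacing $\mathcal T_i$ by $\mathcal O_i$ strictly increases $c$. This has two consequences for such $i$. First, if $i\in J$, then $\mathcal U_{ji}|_{\mathcal O_i\setminus\mathcal T_i}$ is not the full input space. Second, $\mathcal E(\mathcal T)+\mathcal I$ does not contain all the coordinates reached by Tx$i$. So, when the images of $\mathcal P_{j1}$ and $\mathcal P_{j2}$ are added in turn, \eqref{eq:public} shows that $\mathcal P_{ji}$ adds its whole dimension.

Let $\mathcal I^0$ be the received image of $\mathcal N^0_{j1}\oplus\mathcal N^0_{j2}$. Using $\dim\mathcal I\le\dim\mathcal I^0+\dim\mathcal P_{j1}+\dim\mathcal P_{j2}$, we get
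\begin{equation} \label{eq:cT}
\frac{c(\mathcal T)}{n^2}\ge\frac{\dim(\mathcal E(\mathcal T)+\mathcal I^0)-\dim\mathcal I^0}{n^2}-\sum_{i\text{ full}}\rho_i+\sum_{i\in J\text{ not full}}F_{\bj i}\Big(\frac{|\mathcal O_i\setminus\mathcal T_i|}{n}\Big)-o(1).
\end{equation}

\emph{3) Evaluation of the cut.} Let $\alpha_i$ and $\beta_i$ be the fractions of the collision slots and of the solo slots of Tx$i$ that lie in $\mathcal T_i$. Let $\alpha_0\ge\max(\alpha_1,\alpha_2)$ be the fraction of the collision slots that lie in $\mathcal T_1\cup\mathcal T_2$. A fraction of an empty set is taken to be $1$. Then $|\mathcal O_i\setminus\mathcal T_i|/n=t_i+o(1)$, with $t_i$ as in \eqref{eq:ti}.

Discarding received coordinates cannot increase the dimension of $\mathcal E(\mathcal T)$ modulo $\mathcal I^0$. Discard all coordinates on which uncoded interference arrives, and the coded coordinates of the solo slots. The sum of two codewords is a codeword, so what remains of $\mathcal I^0$ is a single punctured Reed--Solomon code on the coded coordinates of the collision slots. Up to $o(1)$, the first term on the right of \eqref{eq:cT} is therefore at least
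\begin{equation*}
\sum_i\big[\beta_iB_{ji}+\alpha_ia(L_i-u_i)\big]+\alpha_0a\big(K-\max(\lambda_1,\lambda_2)-\kappa\big)+\min(\alpha_0a\kappa,\ a\kappa-\sigma).
\end{equation*}
The last minimum is at least $\alpha_0(a\kappa-\sigma)$. By \eqref{eq:share}, the whole expression is then at least $\sum_i(\alpha_iA_{ji}+\beta_iB_{ji})$.

The bound \eqref{eq:cT} now splits into one term for each $i$.
\begin{itemize}
\item If $i$ is full, the term is $A_{ji}+B_{ji}-\rho_{ji}\ge d_{ji}\ge0$.
\item If $i$ is not full and $i\notin J$, the term is $\alpha_iA_{ji}+\beta_iB_{ji}\ge0$.
\item If $i$ is not full and $i\in J$, the term is $\alpha_iA_{ji}+\beta_iB_{ji}+F_{\bj i}(t_i)$. This is concave in $(\alpha_i,\beta_i)\in[0,1]^2$, and by \eqref{eq:rate} it is at least $d_{ji}$ at the four corners. So it is at least $d_{ji}$.
\end{itemize}
Hence $c(\mathcal T)\ge n^2(\sum_{i\in J}d_{ji}-o(1))$, which gives \eqref{eq:good}.
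\end{IEEEproof}

\subsection{From the Enlarged Channel to Parallel Channels}

Call an enlarged channel \emph{parallel} if every $H_{ji}[k]$ is block diagonal with $n$ blocks of size $N_j\times M_i$. In each slot it consists of $n$ X channels of the original size that share their state. The following lemma is proved in Appendix~\ref{App_B}.

\begin{lemma} \label{lem:onto}
For generic quadruples $(H_{ji})$ and $(H'_{ji})$ of $N_j\times M_i$ matrices, the linear map
\begin{equation*}
(\mathsf U_1,\mathsf U_2,\mathsf V_1,\mathsf V_2)\mapsto(\mathsf V_jH_{ji}-H'_{ji}\mathsf U_i)_{i,j}
\end{equation*}
is onto. Here $\mathsf U_i$ is $M_i\times M_i$ and $\mathsf V_j$ is $N_j\times N_j$.
\end{lemma}

\begin{proposition} \label{prop:parallel}
For all large $n$, a generic parallel channel is good.
\end{proposition}
\begin{IEEEproof}
Consider the map that takes a parallel channel, together with a change of basis at each node in each slot, to the resulting enlarged channel. Take its differential at a generic parallel channel and the identity changes of basis. Variations of the parallel channel produce all diagonal blocks. Each off-diagonal block is a map as in Lemma~\ref{lem:onto}, applied to the corresponding blocks of the variations of the bases. So the differential is onto, and the map has a Zariski-dense image.

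It follows that the polynomial given by Proposition~\ref{prop:good} does not vanish identically on this image. We can therefore fix rational changes of basis for which it becomes a nonzero polynomial in the entries of the parallel channel. Rational changes of basis preserve goodness, and the claim follows.
\end{IEEEproof}

\subsection{From Parallel Channels to the Constant Gaussian Channel}

Let $\theta\in\mathbb R^e$ list the $e=\sum_{i,j}M_iN_j$ entries of the actual channel matrices. The \emph{height} $\|f\|$ of an integer polynomial $f$ is the largest absolute value of its coefficients. Kleinbock and Margulis \cite{KM98} proved that nondegenerate manifolds are extremal. Applied to the manifold parametrized by the nonconstant monomials, their theorem gives the following.

\begin{fact} \label{fact:KM}
For almost every $\theta\in\mathbb R^e$ and every $D\ge1$, there is $c>0$ such that $|f(\theta)|\ge c\|f\|^{-(D+1)^e}$ for every nonzero integer polynomial $f$ of degree at most $D$ in each variable.
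\end{fact}

Fix a large $n$, then $D$, and let the integer $Q$ tend to infinity. In each slot, each antenna sends $Q^{(D+1)^e+1}f(\theta)$, where $f$ is an integer polynomial of height $O(Q)$ and of degree less than $D$ in each variable. The power constraint can be met with
\begin{equation} \label{eq:power}
\tfrac12\log P=\big((D+1)^e+2\big)\log Q+O(1).
\end{equation}
Let $f_i$ be the vector of polynomials used by Tx$i$, and regard the entries of $H_{ji}$ as the variables. Apart from noise and scaling, Rx$j$ receives the value at $\theta$ of the polynomial vector $S_{j1}H_{j1}f_1+S_{j2}H_{j2}f_2$. Its entries have height $O(Q)$ and degree at most $D$ in each variable. By Fact~\ref{fact:KM}, distinct such polynomials give received values at distance $\Omega(Q)$. So Rx$j$ recovers the polynomial vectors of $n$ slots with error probability tending to zero.

The receiver now evaluates these polynomials at all points $\zeta$ of the grid $\{1,\dots,D\}^e$. By interpolation, a transmitter can prescribe the values $f_i(\zeta)$ on the grid to be arbitrary integers of size $O(Q)$, multiplied by a fixed integer that clears the denominators. We thus obtain $D^e$ noiseless X channels per slot. They share their state, and the one indexed by $\zeta$ has matrix entries $\zeta$.

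In each of the $n$ slots, order the grid independently and uniformly at random, and cut it into $\lfloor D^e/n\rfloor$ groups of $n$ points. For each $b$, the $b$-th groups of the $n$ slots form a parallel channel. Its $n^2$ grid points are within total variation distance $n^3/D^e$ of being i.i.d.\ uniform. By Proposition~\ref{prop:parallel} and the Schwartz--Zippel lemma, it is good with probability $1-O(1/D)$. Hence we can fix orderings that give at least $(1-O(1/D))D^e/n$ good parallel channels.

On each of them, choose integer bases of the spaces $\mathcal U_{ji}$, and combine the basis vectors with independent coefficients uniform on $\{1,\dots,Q\}$. Tx$i$ sends the sum of its two combinations, and sends zero at all unused grid points. Let $\omega_{ji}$ collect the coefficients that belong to $W_{ji}$.

For a fixed integer matrix $\mathsf G$ and such a uniform vector $\omega$, we have $H(\mathsf G\omega)=(\operatorname{rank}\mathsf G)\log Q+O(1)$. Indeed, $\mathsf G\omega$ takes $O(Q^{\operatorname{rank}\mathsf G})$ values, each with probability at most $Q^{-\operatorname{rank}\mathsf G}$. By Fano's inequality, errors in recovering the polynomials cost $o(\log Q)$. Let $\tau_n$ be the smaller of the two probabilities that a receiver's state sequence is typical. Then \eqref{eq:good} gives, for all $j$ and $J$,
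\begin{equation*}
I\big((\omega_{ji})_{i\in J};Y_j^n\mid(\omega_{ji})_{i\notin J},S_j^n\big)\ge\tau_n\big(1-O(1/D)\big)\,nD^e\Big(\sum_{i\in J}d_{ji}-\varepsilon\Big)^+\log Q-o(\log Q).
\end{equation*}

Treat $n$ slots as one symbol, and encode each $W_{ji}$ with an i.i.d.\ random code over the symbols $\omega_{ji}$. Each receiver treats the two unwanted codewords as noise and decodes its own two messages. The mutual informations above are the rate constraints of this multiple access channel. By \eqref{eq:power}, we achieve the DoF
\begin{equation*}
\tau_n\big(1-O(1/D)\big)\frac{D^e}{(D+1)^e+2}\,(d_{ji}-\varepsilon)^+ ,\qquad i,j\in\{1,2\}.
\end{equation*}
Let $D\to\infty$, then $n\to\infty$, and then $\varepsilon\to0$. This shows $d\in\mathcal D$. Since Section~\ref{Upper} applies along every sequence $P\to\infty$, the limit $\eta$ exists and equals $\max_{d\in\mathcal R}\sum_{i,j}d_{ji}$. Theorem~\ref{thm:Ach} is proved.

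\section{Proof of Theorem 3: Balancing Alignment and Public Messages} \label{Sym}

Write $a=p_{cd}$, $q_d=p_d-a$ and $q_c=p_c-a$, so that $\delta=q_d-q_c$. In both cases (i) and (ii) we have $0\le\delta<a$. Define
\begin{equation*}
\eta_1(x)=2\big[aT+q_cM-(a-\delta)x\big],\qquad \eta_2(x)=aT+(q_d+q_c)M+ax .
\end{equation*}
The first function is decreasing and the second is increasing. They meet at
\begin{equation*}
x^*=\frac{aT-\delta M}{3a-2\delta},
\end{equation*}
and their common value there is the formula of Theorem~\ref{thm:Sym}.

The system \eqref{eq:dim}--\eqref{eq:rate} is convex, and it is invariant under exchanging $1$ and $2$ in all indices. So the sum DoF is attained at a symmetric solution. We use the subscript $d$ for $i=j$ and $c$ for $i\ne j$, so that $\eta=2(d_d+d_c)$. Note that $d_d$ is constrained by $F_c$, and $d_c$ by $F_d$.

\subsection{The Upper Bound on the Sum DoF}

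Let $M\le N$, so that $m=M$, $z=0$ and $2L+K=N=T$. Put $y_c=u_c+\lambda_c$ and $y_d=u_d+\lambda_d$. By \eqref{eq:share},
\begin{equation*}
A_d+A_c\le aN-a\max(y_c,y_d)-\sigma .
\end{equation*}
Let $x=y_c+(\sigma-\delta\kappa)/a$, where $\sigma\ge\delta\kappa$ by \eqref{eq:dim}. Adding $d_d\le F_c(q_d)+A_d$ and $d_c\le A_c+B_c-\rho_c$ gives
\begin{equation*}
\eta/2\le aN+q_cM-(a-\delta)y_c-(\sigma-\delta\kappa)\le\eta_1(x)/2 .
\end{equation*}
Adding the first and the fourth bound of \eqref{eq:rate}, for both $d_d$ and $d_c$, gives
\begin{align*}
\eta&\le aN+(q_d+q_c)M+(a+\delta)y_c+(a-\delta)y_d-a\max(y_c,y_d)+\sigma-(q_d+q_c)\kappa\\
&\le\eta_2(x),
\end{align*}
because $\delta y_c+(a-\delta)y_d\le a\max(y_c,y_d)$ and $q_d+q_c\ge\delta$. Hence $\eta\le\min(\eta_1(x),\eta_2(x))\le\eta_2(x^*)$.

If $M>N$, give each receiver $M-N$ additional generic antennas. This cannot decrease $\eta$, and the bound for the $M\times M$ channel is the claimed one.

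\subsection{A Matching Solution}

Since $3M\ge2T$, we have $x^*\le T/3\le M/2$. Moreover,
\begin{equation*}
(3a-2\delta)\big(x^*-|M-N|\big)=\begin{cases}(a-\delta)(3M-2N)&\text{in case (i)},\\ a(3N-2M)-\delta(2N-M)&\text{in case (ii)},\end{cases}
\end{equation*}
so $x^*>|M-N|$. Here $z=(M-N)^+$ and $L=(N-M)^+$. Write $x=x^*$ and choose
\begin{equation*}
\lambda_c=\lambda_d=x-z,\qquad w_d=a(x-L),\qquad w_c=a(M-2x),\qquad \rho_c=q_d(M-2x),
\end{equation*}
with all other variables zero. These numbers are nonnegative, and $w_d+w_c=a(K-\lambda_c)$. So \eqref{eq:dim} and \eqref{eq:share} hold. By the definition of $x^*$, we also have $\rho_c=q_c(M-2x)+a(T-3x)$. The quantities in \eqref{eq:rate} are
\begin{align*}
F_c(t)&=\rho_c+xt, & A_d&=ax, & B_d&=q_d(M-x),\\
F_d(t)&=xt, & A_c&=a(T-2x), & B_c&=q_c(M-x).
\end{align*}

Take $d_d=\rho_c+p_dx$ and $d_c=p_cx$. The first and the fourth bound of \eqref{eq:rate} hold with equality, by the two expressions for $\rho_c$. The second holds since $M-x\ge x$, and the third since $A_d,A_c\ge ax$. The sum DoF achieved is $2(d_d+d_c)=\eta_1(x^*)$, which matches the upper bound.

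Finally, direct substitution shows that $\eta_\mathrm{ub}=\eta_1(|M-N|)$ in both cases. Therefore
\begin{equation*}
\eta_\mathrm{ub}-\eta=2(a-\delta)\big(x^*-|M-N|\big)>0,
\end{equation*}
which completes the proof of Theorem~\ref{thm:Sym}.

\section{Discussion} \label{Disc}

\subsection{HKIA and the Loss of Reciprocity}

The optimal solution in Section~\ref{Sym} has no coded layer. It consists of $x^*$ private streams per message, zero-forced or aligned, with a public layer on top. So the HKIA architecture of \cite{YW} attains the symmetric sum DoF once the number of private streams may be fractional. The example in Section~\ref{Fund_B} shows that the coded layer cannot be dropped from the general scheme.

Theorem~\ref{thm:Sym} also quantifies the loss of reciprocity observed in \cite{YW}. Let $M>N$ fall under case (ii). Then the $N\times M$ channel falls under case (i), and its sum DoF is smaller than that of the $M\times N$ channel by
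\begin{equation*}
2(M-N)\Big[q_c+\frac{\delta(a-\delta)}{3a-2\delta}\Big].
\end{equation*}
This vanishes only when there are no solo slots.

\subsection{The Role of Generic Matrices}

The converse uses only the ranks of $H_{ji}$ and of $[H_{j1}\ H_{j2}]$. The achievability holds outside a set of measure zero and relies on asymptotic alignment. It does not give a bounded gap to capacity at finite power, and it makes no claim about special matrices, such as those with rational entries.

\section{Conclusion} \label{Conc}

We have characterized the DoF region of the bursty MIMO X channel without feedback, for all antenna numbers and all state distributions. In particular, the sum DoF of the symmetric channel is now known for all parameters. Uncrossing the channel states shows that no code does better than five simple layers, and these layers can be realized on almost every constant channel.

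\appendices

\section{Proof of Fact~\ref{fact:round}} \label{App_A}

(i) The vector $Y_j[k]$ equals a fixed linear function of $\bar Y_j[k]$, plus a bounded rounding error, plus $Z_j[k]$. Hence
\begin{equation*}
I(W_{j1},W_{j2};Y_j^n\mid\bar Y_j^n,S_j^n)\le h(Y_j^n\mid\bar Y_j^n)-h(Z_j^n)=O(n),
\end{equation*}
with a constant that does not depend on $P$. Combining this with Fano's inequality for $(Y_j^n,S_j^n)$ gives (i).

(ii) An integer random variable satisfies $H(\xi)\le\frac12\log\big(2\pi\mathrm e(\mathbb E\xi^2+\frac1{12})\big)$. The power constraint gives $\frac1n\sum_k\mathbb E\,\xi[k]^2=O(P)$, and Jensen's inequality gives (ii).

(iii) Choose $z_{\bj i}$ linear forms that, together with the rows of $H_{\bj i}$, span all linear forms on $\mathbb R^{M_i}$. The integer parts of their values at $X_i[k]$, together with $V_{\bj i}[k]$, determine $X_i[k]$ up to a bounded error. They thus determine $V_{ji}[k]$ up to a bounded number of possibilities. Applying the argument of (ii) to these $z_{\bj i}$ integer parts gives (iii).

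\section{Proof of Lemma~\ref{lem:onto}} \label{App_B}

The argument is a special case of the dimension count in \cite{S92}. We may work over $\mathbb C$. The map has a domain of dimension $e'=\sum_iM_i^2+\sum_jN_j^2$ and a target of dimension $e=\sum_{i,j}M_iN_j$. Let $\mathcal Z$ be the variety of all $(H,H',\mathsf U,\mathsf V)$ with $\mathsf V_jH_{ji}=H'_{ji}\mathsf U_i$ for all $i,j$.

The tuples $(\mathsf U,\mathsf V)$ in which $\mathsf U_i$ has corank $\mu_i$ and $\mathsf V_j$ has corank $\nu_j$ form a set of dimension $e'-\sum_i\mu_i^2-\sum_j\nu_j^2$. Fix such a tuple. The image of $(H_{ji},H'_{ji})\mapsto\mathsf V_jH_{ji}-H'_{ji}\mathsf U_i$ consists of the matrices that map $\ker\mathsf U_i$ into $\operatorname{Im}\mathsf V_j$, and has codimension $\mu_i\nu_j$. So the solutions $(H,H')$ form a space of dimension $e+\sum_{i,j}\mu_i\nu_j$. This part of $\mathcal Z$ therefore has dimension
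\begin{equation*}
e+e'-\frac12\sum_{i,j}(\mu_i-\nu_j)^2\le e+e' .
\end{equation*}
If the map of the lemma were never onto, every fiber of $\mathcal Z$ over the $2e$-dimensional space of pairs $(H,H')$ would have dimension greater than $e'-e$. Then $\dim\mathcal Z>e+e'$, a contradiction. So the map is onto for some pair, and hence for generic pairs.

\end{document}
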